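\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\proof}{\noindent{\em Proof:} ~ }
\newcommand{\qed}{\unskip\nobreak\hskip5pt\rule[-1.5pt]{4pt}{7.5pt}}
\newcommand{\vs}{\vspace{.25in}}
\newcommand{\vsss}{\vspace{.1in}}

\title{A short proof of the cylinder theorem for\\
real K\"ahler submanifolds in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-4ex}
\begin{abstract}
Florit and Zheng proved in \cite{fz} that a complete analytic real
K\"ahler submanifold $f\colon M^{2n}\to\R^{2n+2}$ is either minimal or a
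cylinder over a real K\"ahler surface in $\R^6$. They deduced this from
the holomorphicity of the complex relative nullity foliation. We give a
direct proof that does not need holomorphicity: it treats two shape
operators separately, and each one leads to a question about a single
complex line. We also give an independent short proof of the
holomorphicity theorem, in any codimension.
\end{abstract}

\vs
\noindent{\bf \S 1. Introduction}
\vs

Let $M^{2n}$ be a connected K\"ahler manifold of complex dimension $n$,
with complex structure~$J$. A smooth isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$ is called a {\em real K\"ahler Euclidean
submanifold}. Few of them exist when $M$ is complete and $p$ is small.
For $p=1$, Florit and Zheng showed that the only ones are the cylinders
over surfaces in $\R^3$ (\cite{fzh}).

For $p=2$ and $n\geq3$, the complete minimal ones are holomorphic,
cylinders or complex ruled, by a theorem of Dajczer and Rodr\'\i guez
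(\cite{dr}). Dajczer and Gromoll found a Weierstrass representation for
the last class (\cite{dg}). The non--minimal analytic case was settled by
the following theorem of Florit and Zheng (\cite[Theorem~1]{fz}), and the
purpose of this note is to give a short proof of it.

\begin{theorem}\po\label{cyl}
Let $f\colon M^{2n}\to\R^{2n+2}$, $n\geq2$, be a real analytic isometric
immersion of a complete K\"ahler manifold, with mean curvature not
identically zero. Then there are a complete K\"ahler manifold $N^4$ and an
isometric immersion $g\colon N^4\to\R^6$ such that
$M^{2n}=N^4\times\C^{n-2}$ as K\"ahler manifolds and $f=g\times id$, where
$id$ is the identity of $\C^{n-2}\cong\R^{2n-4}$.
\end{theorem}

The flat factor comes from the {\em complex relative nullity}
$D=\Delta\cap J\Delta$, where $\Delta$ is the kernel of the second
fundamental form $\alpha$ of $f$. Denote by $U\subset M$ the set where
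$\dim\Delta$ is smallest, and by $U_0\subset U$ the set where $\dim D$
takes its smallest value on $U$. Both sets are open and nonempty, and $D$
is a smooth subbundle over $U_0$. The original proof of Theorem~\ref{cyl}
goes through a result that needs neither analyticity nor a bound on the
codimension (\cite[Theorem~7]{fz}):

\begin{theorem}\po\label{hol}
If $f\colon M^{2n}\to\R^{2n+p}$ is a complete real K\"ahler Euclidean
submanifold, then $D$ defines a holomorphic foliation of $U_0$.
\end{theorem}

In \cite{fz}, Theorem \ref{hol} is reduced to the proof of Theorem~A of Wu
and Zheng \cite{wz} by means of the second Bianchi identity, an auxiliary
curvature-like tensor and a normal form for complex symmetric matrices. It
implies that the twisting tensor of $D$ is nilpotent. A case analysis,
together with a dimension estimate from \cite{fhz}, then gives
Theorem~\ref{cyl}. The later work \cite{yz} in codimensions three and four
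quotes both theorems from \cite{fz}, and we know of no other proof of
them.

\vsss
Our proof of Theorem \ref{cyl} bypasses this chain. At a non--minimal
point the normal plane has a basis $\{\xi,\eta\}$ such that each of the
shape operators $A_\xi$, $A_\eta$ vanishes on a complex hyperplane
(Lemma~\ref{frame}). The new observation is that the two can then be
handled one at a time (Corollary~\ref{line}):

\begin{center}
{\it A shape operator that vanishes on a complex hyperplane\\
also vanishes on the image of the twisting tensor.}
\end{center}

\noindent So the twisting tensor is zero, and $f$ splits. Although
Theorem~\ref{hol} is no longer needed, it has other applications, and in
\S4 we derive it from the fact that a bounded rational function is
constant. Beyond the Gauss and Codazzi equations, the only result on
submanifolds that we use without proof is the classical completeness of
the relative nullity leaves, which \cite{fz} uses as well. We do not
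discuss the finer description of $g$ given in \cite[Theorem~2]{fz}.

\vs
\noindent{\bf \S 2. The twisting of the complex relative nullity}
\vs

In this section we collect what holds for any complete real K\"ahler
Euclidean submanifold $f\colon M^{2n}\to\R^{2n+p}$. The classical fact
mentioned above is the following (see \cite{fe} or \cite[Chapter~7]{dt}).

\vsss
\noindent{\it For an isometric immersion $f$ of a complete Riemannian
manifold into Euclidean space, $\Delta$ is smooth and integrable on $U$.
Its leaves are totally geodesic and complete, and $f$ maps each of them
isometrically onto an affine subspace.}
\vsss

\noindent The Gauss map $G(y)=f_*T_yM$ has $\ker G_*=\Delta$, so it is
constant along these leaves.

Fix $x\in U_0$. For a section $T$ of $D$ defined near $x$, set
$$C_T\colon T_xM\to T_xM,\qquad C_TX=-\nabla_XT.$$
Modulo $D$, this is the {\em twisting} (or {\em splitting}) {\em tensor}.
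Since $J$ is parallel,
\begin{equation}\label{lin}
C_{aT+bJT}=aC_T+bJC_T,\qquad a,b\in\R.
\end{equation}
To each normal vector $\xi$ at $x$ we associate the complex subspace
$$D_\xi=\{X\in T_xM: A_\xi X=A_\xi JX=0\}.$$
Thus $D_x$ is the intersection of the $D_\xi$ as $\xi$ runs over any basis
of the normal space.

The next two lemmas are versions of standard facts (cf.\ \cite{a} and
Lemmas 3 and~4 in~\cite{fz}). We include their proofs.

\begin{lemma}\po\label{sym}
We have $\alpha(C_TX,Y)=\alpha(X,C_TY)$ for all $X,Y\in T_xM$. Moreover,
$C_T(\ker A_\xi)\subset D_\xi$ for every normal vector $\xi$, and
$C_T(\Delta_x)\subset D_x$.
\end{lemma}

\proof Differentiating $\alpha(Y,T)=0$ gives
$(\nabla_X\alpha)(Y,T)=\alpha(Y,C_TX)$, and the left hand side is
symmetric in $X,Y$ by the Codazzi equation. If $A_\xi X=0$, then
$\la A_\xi C_TX,Y\ra=\la A_\xi X,C_TY\ra=0$ for all $Y$, so
$A_\xi C_TX=0$. The same argument for $JT$ gives $A_\xi JC_TX=0$, by
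(\ref{lin}). Hence $C_TX\in D_\xi$. For $X\in\Delta_x$ this holds for
every~$\xi$.
\qed

\vsss
In particular, $C_T$ preserves $D_x$ and every $D_\xi$, and $D$ is
integrable on $U_0$.

\begin{lemma}\po\label{inv}
The endomorphism of $T_xM/D_x$ induced by $I-C_T$ is invertible.
\end{lemma}

\proof For $y$ near $x$ let $\phi(y)=\exp_yT(y)$. This point lies on the
leaf of $\Delta$ through~$y$, and therefore
$$f\circ\phi=f+f_*T,\qquad G\circ\phi=G,\qquad
f_*\Delta_{\phi(x)}=f_*\Delta_x.$$
Suppose that $X-C_TX\in D_x$. As $\alpha(X,T)=0$, the first identity gives
$f_*\phi_*X=f_*(X-C_TX)$. Then $\phi_*X\in\Delta_{\phi(x)}$ by the third,
and $G_*X=G_*\phi_*X=0$ by the second. So $X\in\Delta_x$. Lemma~\ref{sym}
now gives $C_TX\in D_x$, and hence $X\in D_x$.
\qed

\vs
It is well known that invertibility of this kind forbids any twisting of
a foliation of complex codimension one. The idea goes back to Abe
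(\cite{a}), and it is applied to the nullity of the curvature tensor at
the end of the proof of Theorem~2 in \cite{fz}. We apply it instead to
$D_\xi$, a subspace at a single point, which need not come from a
foliation.

\begin{cor}\po\label{line}
If $\dim_\C D_\xi\geq n-1$, then $C_T(T_xM)\subset D_\xi$ for every
section $T$ of $D$.
\end{cor}

\proof Suppose that $C_TX\notin D_\xi$. Then $X\notin D_\xi$, since $C_T$
preserves $D_\xi$. The class of $C_TX$ spans the complex line
$T_xM/D_\xi$, so there are $a,b\in\R$ such that
$$X\equiv aC_TX+bJC_TX=C_{T'}X \pmod{D_\xi},\qquad T'=aT+bJT.$$
Thus $I-C_{T'}$ is singular on $T_xM/D_\xi$. But it is onto on $T_xM/D_x$
by Lemma~\ref{inv}, hence also on the quotient $T_xM/D_\xi$. This is a
contradiction.
\qed

\vs
Finally, we record the Gauss equation in the form used in \cite{fhz}.
Extend all tensors, including the metric, complex multilinearly, and let
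$V=\{v-iJv:v\in T_xM\}$. The curvature operators $R(Z,Z')$ commute with
$J$, so they preserve $V$. Since $\la V,V\ra=0$, we get
$\la R(Z,Z')X,Y\ra=0$ for $X,Y\in V$. By the Gauss equation,
\begin{equation}\label{gauss}
\la\alpha(X,Z),\alpha(Y,Z')\ra=\la\alpha(Y,Z),\alpha(X,Z')\ra
\end{equation}
for all $X,Y\in V$ and all $Z,Z'\in T_xM\otimes\C$.

\vs
\noindent{\bf \S 3. Non--minimal submanifolds in codimension two}
\vs

Here we show that, for $p=2$, Corollary \ref{line} applies to both vectors
of a suitable normal basis, and we conclude Theorem~\ref{cyl}. The lemma
below is pointwise linear algebra. Related normal forms appear in
\cite{fhz} and, for $n=2$, in \S3 of \cite{fz}.

\begin{lemma}\po\label{frame}
Let $p=2$, and assume that $\zeta={\rm trace}\,\alpha$ is nonzero at $x$.
Then the normal plane at $x$ has an orthonormal basis $\{\xi,\eta\}$ with
$\dim_\C D_\xi\geq n-1$ and $\dim_\C D_\eta\geq n-1$.
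\end{lemma}

\proof The map $v\mapsto v-iJv$ identifies $D_\xi$ with the kernel of
$A_\xi|_V$. So we look for a basis such that $A_\xi|_V$ and $A_\eta|_V$
have rank at most one.

Take an orthonormal basis $\{v_j,Jv_j\}$ of $T_xM$ and put
$e_j=v_j-iJv_j$, so that $\zeta=\sum_j\alpha(e_j,\ov e_j)$. Since
$\zeta\neq0$, the subspace $K=\{X\in V:\alpha(V,\ov X)=0\}$ is not all
of~$V$. Each real normal vector $\delta$ defines a Hermitian form
$h_\delta(Y,X)=\la\alpha(Y,\ov X),\delta\ra$ on $V/K$. The form $h_\zeta$
is positive definite, because (\ref{gauss}) gives
$$h_\zeta(X,X)=\sum_j\la\alpha(X,\ov X),\alpha(e_j,\ov e_j)\ra
=\sum_j|\alpha(e_j,\ov X)|^2.$$
Complete $\zeta$ to a basis $\{\zeta,\zeta'\}$ of the normal plane. By the
spectral theorem, there are $X_0\in V\setminus K$ and $\lambda\in\R$ with
$h_{\zeta'}(\,\cdot\,,X_0)=\lambda h_\zeta(\,\cdot\,,X_0)$. Choose the
orthonormal basis $\{\xi,\eta\}$ with $\eta$ proportional to
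$\zeta'-\lambda\zeta$. Then $h_\eta(\,\cdot\,,X_0)=0$, that is,
$$\alpha(Y,\ov X_0)=\ell(Y)\,\xi,\qquad Y\in V,$$
for a linear form $\ell$. As $X_0\notin K$, there is $X_1\in V$ with
$\ell(X_1)=1$. For $X=X_1$ and $Z=\ov X_0$, equation (\ref{gauss}) reads
$A_\xi Y=\ell(Y)A_\xi X_1$. Hence $A_\xi|_V$ has rank at most one.

In the basis $\{\xi,\eta\}$, equation (\ref{gauss}) says that
$$A_\xi X\wedge A_\xi Y+A_\eta X\wedge A_\eta Y=0,\qquad X,Y\in V.$$
The first term vanishes. So does the second, and $A_\eta|_V$ has rank at
most one too.
\qed

\vs
\noindent{\it Proof of Theorem \ref{cyl}:} By analyticity, the
non--minimal points form a dense open set. Let $\Omega\subset U_0$ be a
nonempty connected open set of such points. At each $x\in\Omega$ we have
$D_x=D_\xi\cap D_\eta$ for the basis of Lemma~\ref{frame}. Hence
$\dim_\C D_x\geq n-2$, and Corollary~\ref{line}, applied to $\xi$ and to
$\eta$, gives $\nabla_XT\in D_x$ for every $X\in T_xM$ and every section
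$T$ of $D$. Since also $\alpha(X,T)=0$, the subspace
$f_*D\subset\R^{2n+2}$ is constant on $\Omega$.

The passage to a global splitting is routine. Fix $x\in\Omega$ and a
complex subspace of $D_x$ of dimension $n-2$. Let $E\cong\C^{n-2}$ be its
image under $f_*$, with the induced complex structure $J_0$. The normal
component of a vector $w\in E$ vanishes on $\Omega$, hence on $M$ by
analyticity. So $w=f_*T_w$ for a vector field $T_w$ on $M$, which is
parallel because $w$ is constant. The parallel fields $JT_w$ and
$T_{J_0w}$ agree at $x$, hence everywhere.

Being parallel, the fields $T_w$ are complete, commute, and have flows
that preserve~$J$. Their time one maps $\tau_w$ define an action of $E$ on
$M$, with $f\circ\tau_w=f+w$. The $E$-component $\pi\colon M\to E$ of $f$
is thus a submersion onto $E$. Its fiber $N^4=\pi^{-1}(0)$ is closed, and
its tangent spaces are $J$-invariant, being the orthogonal complements of
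the span of the $T_w$. So $N$ is a complete K\"ahler manifold. The map
$$N\times E\to M,\qquad (y,w)\mapsto\tau_w(y),$$
is holomorphic, with smooth inverse
$y\mapsto(\tau_{-\pi(y)}(y),\pi(y))$. It turns $f$ into $g\times id$,
where $g=f|_N\colon N\to E^\perp\cong\R^6$, and so it is also an isometry.
\qed

\vs
\noindent{\bf \S 4. Holomorphicity in any codimension}
\vs

We now prove Theorem \ref{hol}, using only Lemmas \ref{sym} and \ref{inv}
and equations (\ref{lin}) and~(\ref{gauss}). The plan of playing a
symmetry of the twisting tensor against Lemma~\ref{inv} comes from
\cite{wz} and~\cite{fz}. The form $q$ below is the form $\hat Q$ of
\cite{fz}, and the symmetry of (\ref{self}) to first order in $z$ is the
last assertion of Lemma~6 there. What shortens the argument is that the
whole resolvent has this symmetry. The resulting Liouville argument is in
the spirit of the holomorphicity theorems for Monge--Amp\`ere foliations
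with parabolic leaves (\cite{b}, \cite{kp}).

\vsss
\noindent{\it Proof of Theorem \ref{hol}:} Fix $x\in U_0$ and a section
$T$ of $D$ near $x$. Both $\alpha$ and $C_T$ descend to $Q=T_xM/D_x$,
which we may assume to be nonzero. Write $Q\otimes\C=W\oplus\ov W$, where
$W$ is the image of $V$, and consider the complex linear map
$$c=\tfrac12(C_T-iC_{JT})=\tfrac12(I-iJ)C_T\colon\
Q\otimes\C\to W\subset Q\otimes\C.$$
It is induced by $-\nabla Z$, where $Z=\frac12(T-iJT)$ is an arbitrary
section of $D^{1,0}$. On a K\"ahler manifold, the $(0,1)$ part of $\nabla$
is the $\ov\partial$ operator of $T^{1,0}M$. So $D^{1,0}$ is a holomorphic
subbundle provided that $c(\ov W)=0$ for all $x$ and $T$. Since $D$ is
integrable, this is all we have to prove.

Let $\Sigma$ be the set of $z\in\C$ for which $I-zc$ is invertible. It
contains $0$, and it is connected because its complement is finite. For
$z\in\Sigma$ put
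$$F_z=zc\,(I-zc)^{-1},\qquad \mu_z\colon W\to W,\quad \mu_zX=F_z\ov X.$$
The map $\mu_z$ is conjugate linear. Since $F_z$ is a polynomial in $c$,
Lemma~\ref{sym} gives
$\alpha(F_z\,\cdot\,,\,\cdot\,)=\alpha(\,\cdot\,,F_z\,\cdot\,)$. Take an
orthonormal basis $\{u_k\}$ of $Q\cong D_x^\perp$, and define a Hermitian
form on $W$ by
$$q(X,Y)=\sum_k\la\alpha(X,u_k),\alpha(\ov Y,u_k)\ra.$$
It is positive definite, because $\alpha(v-iJv,\,\cdot\,)=0$ forces
$v\in D_x$. Moreover,
\begin{equation}\label{self}
q(\mu_zX,Y)=\sum_k\la\alpha(\ov X,F_zu_k),\alpha(\ov Y,u_k)\ra
\end{equation}
is symmetric in $X,Y$, by the conjugate of (\ref{gauss}). So $\mu_z$, as a
real linear map, is self-adjoint for the inner product ${\rm Re}\,q$.

We claim that its operator norm $\|\mu_z\|$ is never $1$. Otherwise
$\mu_zX=\pm X$ for some $X\neq0$. Replacing $X$ by $iX$ if necessary, we
may assume that $\mu_zX=X$. The vector $v=(I-zc)^{-1}\ov X$ then satisfies
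$zc\,v=X$, so that $v=\ov X+X$ is real and nonzero. Writing $z=a+ib$, we
obtain in $Q$
$$v=2\,{\rm Re}\,(zc\,v)=aC_Tv+bC_{JT}v=C_{aT+bJT}\,v.$$
This contradicts Lemma \ref{inv} and proves the claim.

As $\mu_0=0$ and $\Sigma$ is connected, it follows that $\|\mu_z\|<1$ on
all of $\Sigma$. For each $X\in W$, the rational function
$z\mapsto F_z\ov X$ is therefore bounded, hence constant. Its derivative
at $z=0$ is $c\ov X$, and so $c(\ov W)=0$.
\qed

\begin{thebibliography}{FHZ}

\bibitem[A]{a} K. Abe, {\it Applications of a Riccati type differential
equation to Riemannian manifolds with totally geodesic distributions}.
T\^ohoku Math. J. {\bf 25} (1973), 425--444.

\bibitem[B]{b} D. Burns, {\it Curvatures of Monge--Amp\`ere foliations and
parabolic manifolds}. Ann. of Math. {\bf 115} (1982), 349--373.

\bibitem[DG]{dg} M. Dajczer and D. Gromoll, {\it The Weierstrass
representation for complete minimal real Kaehler submanifolds of
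codimension two}. Invent. Math. {\bf 119} (1995), 235--242.

\bibitem[DR]{dr} M. Dajczer and L. Rodr\'\i guez, {\it Complete real
K\"ahler minimal submanifolds}. J.~Reine Angew. Math. {\bf 419} (1991),
1--8.

\bibitem[DT]{dt} M. Dajczer and R. Tojeiro, {\it Submanifold theory.
Beyond an introduction}. Universitext, Springer, 2019.

\bibitem[Fe]{fe} D. Ferus, {\it On the completeness of nullity
foliations}. Michigan Math. J. {\bf 18} (1971), 61--64.

\bibitem[FHZ]{fhz} L. Florit, W. S. Hui and F. Zheng, {\it On real
K\"ahler Euclidean submanifolds with non-negative Ricci curvature}.
J. Eur. Math. Soc. {\bf 7} (2005), 1--11.

\bibitem[FZ1]{fzh} L. Florit and F. Zheng, {\it Complete real K\"ahler
Euclidean hypersurfaces are cylinders}. Ann. Inst. Fourier {\bf 57}
(2007), 155--161.

\bibitem[FZ2]{fz} L. Florit and F. Zheng, {\it Complete real K\"ahler
submanifolds in codimension two}. Math. Z. {\bf 258} (2008), 291--299.
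Statements are numbered as in arXiv:math/0612596.

\bibitem[KP]{kp} M. Kalka and G. Patrizio, {\it Locally Monge--Amp\`ere
parabolic foliations}. Adv. Geom. {\bf 15} (2015), 433--444.

\bibitem[WZ]{wz} H. Wu and F. Zheng, {\it Compact K\"ahler manifolds with
nonpositive bisectional curvature}. J. Differential Geom. {\bf 61} (2002),
263--287.

\bibitem[YZ]{yz} J. Yan and F. Zheng, {\it A Dajczer--Rodriguez type
cylinder theorem for real K\"ahler submanifolds}. arXiv:1210.3774.

\end{thebibliography}

\end{document}
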